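# Reconstructing structural connectivity of oscillator networks to all orders in the coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase models reconstructed from limit-cycle oscillators with coupling of order $\varepsilon$ contain links of order $\varepsilon^2$ that are absent from the underlying equations [B. Kralemann *et al.*, Chaos **21**, 025104 (2011)]. We show that this error can be reduced to $O(\varepsilon^m)$ for any $m$. The data are one scalar series per oscillator, recorded passively over a time $1/\varepsilon$. The vector fields, observables and coupling functions are unknown, and the units may have hidden variables. We replace the partial norms by residuals of a local polynomial fit. For almost every coupling, these residuals separate direct from indirect links, and true from emergent cross-coupling, to the prescribed order. Pairs of networks with identical outputs show why the assumptions are needed.

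> When one oscillator drives a second and the second drives a third, the third also responds to the first. An observer may mistake this response for a weak direct connection. We prove that the two situations can generically be told apart, even if the direct effect is much smaller than the indirect one. Indirect influence is assembled from functions that each involve only some of the units concerned. On a large enough grid of phases, such functions have too few parameters to imitate a direct interaction.

## I. Introduction

Directed coupling between oscillators is usually inferred from passive observations in one of two ways. The first uses measures of statistical dependence, such as transfer entropy or partial phase synchronization [1,2]. The second fits equations for the phases [3,4]. Kralemann, Pikovsky and Rosenblum [5] carried the second approach over to networks, quantifying pairwise and joint action by partial norms of the fitted coupling functions. They noted that this yields an *effective* connectivity, which has more links than the *structural* connectivity of the original equations.

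Later work has clarified this difference.

- Triplet analysis reduces the additional links, but those that remain scale as $\varepsilon^2$ and are real features of the phase dynamics [6].
- Pairwise networks generate emergent many-body terms [7]. These can be distinguished from physical ones by their form in Stuart–Landau networks [8], and Ref. [9] infers the type of interaction within a phase model.
- Dönmez and Rink [10] prove error bounds for reconstructing the first- and second-order resonant normal form. They stress that it need not determine the topology.
- Matsuki *et al.* [11] recover the leading-order averaged coupling independently of the choice of phase.

Other methods use the full state of the units [12] or reset their phases [13]. General obstructions to reconstruction are described in Refs. [14,15]. To our knowledge, no published result separates structural from indirect links below the level $\varepsilon^2$ for unknown, partially observed oscillators.

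Here we obtain such a separation at every order. The proof counts dimensions, in the tradition of the embedding theorems [16] and of Sontag's identifiability theorem [17]. The new ingredient is a grid of snapshots on which all indirect effects, to any fixed order, share a small number of parameters.

Section II describes the networks and Section III the method. Section IV contains the main theorem. Sections V and VI treat examples and limits of resolution, and Section VII discusses the results.

## II. Structural description of oscillator network

We consider
$$
\dot{\mathbf x}_k=\mathbf G_k(\mathbf x_k)+\sum_{\alpha:\,k_\alpha=k}w_\alpha\mathbf H_\alpha(\mathbf x_{A_\alpha}),\qquad y_k=Y_k(\mathbf x_k),\qquad k=1,\dots,N. \tag{1}
$$
There are at most $E$ coupling *terms* $\alpha$. Each has a *target* $k_\alpha$, a *support* $A_\alpha\ni k_\alpha$ of at least two nodes, and a weight $|w_\alpha|\le\varepsilon$. A term is present if $w_\alpha\neq0$. A link $l\to k$ is a term with target $k$ and support $\{k,l\}$. Larger supports describe cross-coupling.

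All functions are $C^\infty$. Each uncoupled unit has an exponentially stable limit cycle $\mathbf X_k(\varphi_k)$ of frequency $\omega_k$, on which $Y_k$ is not constant. The units have dimension at most $d$. By appending decaying variables we may take all dimensions equal to $d$, and we put $D=Nd$. The observer knows $N$ and the bounds $d,E,\varepsilon$, but none of the functions.

We distinguish two settings.

- **Type I.** The coupling is arbitrary and may act through hidden variables. Only the scalars $y_k$ are recorded.
- **Type II.** A signal $\mathbf u_j=\mathbf U_j(\mathbf x_j)$, which includes $y_j$, is recorded from each node. Every term depends on nodes other than its target only through these signals. The simplest case is $\mathbf u_j=y_j$.

We assume that transients have decayed. The standard weak-coupling estimates [18] then give
$$
\mathbf x_j(t)=\mathbf X_j(\varphi_j(t))+O(\varepsilon),\qquad \dot\varphi_j=\omega_j+O(\varepsilon). \tag{2}
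$$
Put $\eta=\varepsilon^{1/(2N+1)}$. As in Ref. [5], we assume that a protophase is available for each node. We require only that $\theta_j=\Theta_j(\varphi_j)+O(\eta)$ for some circle diffeomorphism $\Theta_j$. The angle in the plane $(y_j,\dot y_j)$ qualifies whenever it grows at a positive rate on the cycle.

Throughout, $c$ and $C$ are positive constants independent of $\varepsilon$ and of the weights.

## III. Reconstruction of coupling structure from data

Fix an order $m\ge2$, a target $k$, and a set $S$ of $s$ nodes. We test whether some term acting on $k$ involves all nodes of $S$. In type I we require $s\ge2$, and the link $l\to k$ corresponds to $S=\{k,l\}$. In type II we require $s\geq1$ and $k\notin S$, and the same link corresponds to $S=\{l\}$.

**Snapshots.** Choose $M$ protophase values for each $j\in S$ and one value for every other node. The number $M$ is specified below. Take the values on a stretch of the unperturbed cycle where $\dot y_j>0$. This defines a grid of points $\mathbf p^a$ on the product of the cycles, indexed by $a\in\{1,\dots,M\}^S$. The component of $\mathbf p^a$ at a node $j\in S$ depends only on $a_j$. The other components do not depend on $a$.

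Let $t_a$ be the time at which the protophases come closest to grid point $a$. We need
$$
|\mathbf x(t_a)-\mathbf p^a|\le C\eta\qquad\text{for all }a. \tag{3}
$$

**Lemma 1.** *Suppose that $|\mathbf n\cdot\boldsymbol\omega|\ge\gamma|\mathbf n|^{-N}$ for some $\gamma>0$ and all nonzero $\mathbf n\in\mathbb Z^N$, as is true for almost every $\boldsymbol\omega$. Then, for small $\varepsilon$, Eq. (3) holds for every record of length at least $1/\varepsilon$.*

*Proof.* By rescaling a fixed bump, construct a smooth function $f\ge0$ on the torus with mean one, supported within distance $\eta$ of the desired phases. Its Fourier coefficients obey $|f_{\mathbf n}|\le C(1+\eta|\mathbf n|)^{-2N-1}$. Hence
$$
\left|\frac1T\int_0^Tf(\boldsymbol\varphi(0)+\boldsymbol\omega t)\,dt-1\right|\le\frac{2}{\gamma T}\sum_{\mathbf n\ne0}|f_{\mathbf n}||\mathbf n|^N\le\frac{C}{T\eta^{2N}} .
$$
The linear flow therefore enters the support of $f$ within a time $T=C'\eta^{-2N}=C'\eta/\varepsilon<1/\varepsilon$. By Eq. (2), the true phases deviate from this flow by $O(\varepsilon T)=O(\eta)$. Thus the best match of protophases is $O(\eta)$. Applying $\Theta_j^{-1}$ and Eq. (2) gives Eq. (3). ∎

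**Data.** Put $q=2D+2$. The data vector $z\in\mathbb R^{qM^s}$ consists of the time derivatives
$$
z_{a,i}=y_k^{(i)}(t_a),\qquad i=1,\dots,q .
$$
In type II we also collect into a vector $v$ the derivatives of orders $0,\dots,q-1$ of all $\mathbf u_j$, $j\ne k$, at the times $t_a$. In type I the vector $v$ is empty.

Errors of size $O(\varepsilon^{m+1})$ in $z$ and $v$ are allowed. This accuracy is reached by polynomial interpolation of $q+m+1$ samples with spacing $\varepsilon$ and measurement errors $O(\varepsilon^{q+m+1})$.

**Trial model.** Put $n=q+(m+1)(2N+1)$. To each snapshot $a$ we assign a trial system built from polynomials of degree at most $n$.

1. For every node $j$ and every set $A\ni j$ that does *not* contain $S$, the equation of node $j$ has a polynomial term in $\mathbf x_A$. This includes $A=\{j\}$.
2. The observable is a polynomial in $\mathbf x_k$. We attach it to the set $A=\{k\}$.
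3. The coefficients of a polynomial attached to $A$ may depend on $a$ only through the indices $a_i$ with $i\in A\cap S$.
4. The state of the trial system at each snapshot is a free parameter.

In type II we model node $k$ alone, and its polynomials have the arguments $\mathbf x_k$ and $\mathbf u_j$, $j\in A\setminus\{k\}$.

Let $\pi$ collect all coefficients and states. The chain rule expresses the first $q$ derivatives of the trial observable, at all snapshots, as a polynomial map $\Psi(\pi,v)\in\mathbb R^{qM^s}$.

Let $B$ be the number of coefficients in a single trial system. It does not depend on $M$. Every set $A$ misses a node of $S$, so each polynomial has at most $M^{s-1}$ versions. Therefore
$$
\dim\pi\le DM^s+BM^{s-1}. \tag{4}
$$
We choose $M=B+2E+1$ and define the **partial residual**
$$
Q_{k|S}=\min_{\|\pi\|_\infty\le\Lambda}\|z-\Psi(\pi,v)\|,\qquad \Lambda=\ln(1/\varepsilon). \tag{5}
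$$
The growing bound $\Lambda$ spares us from knowing the size of the functions in Eq. (1).

## IV. Accuracy of the reconstruction

### A. Generic couplings

Let $L=\sum_j\mathbf G_j\cdot\nabla_j$ be the derivative along the uncoupled flow. For a coupling function $\mathbf H$ with target $j$, let $L_{\mathbf H}=\mathbf H\cdot\nabla_j$. The first-order effect on the data of a coupling with target $k$ is
$$
\zeta_{a,i}[\mathbf H]=\sum_{\rho=0}^{i-1}\big(L^{i-1-\rho}L_{\mathbf H}L^\rho Y_k\big)(\mathbf p^a).
$$
We call a finite-dimensional linear space of coupling functions *rich* for the test $(k,S)$ if the linear map $\zeta$ has rank at least $(2D+1)M^s$ on it. Varying a single function of one variable is enough.

**Lemma 2.** *Let $\chi=\sum_{j\in S}c_jY_j$ take distinct values at the points $\mathbf p^a$, with $L\chi(\mathbf p^a)\ne0$. Let the vector field $\mathbf e(\mathbf x_k)$ satisfy one of the following conditions:*

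- *($r=1$) $\mathbf e\cdot\nabla Y_k\neq0$ at all $\mathbf p^a$;*
- *($r=2$) $\mathbf e\cdot\nabla Y_k\equiv0$, and $\mathbf e\cdot\nabla LY_k\ne0$ at all $\mathbf p^a$.*

*Then the couplings $\mathbf e\,\Phi(\chi)$, where $\Phi$ is a polynomial of degree less than $qM^s$, form a rich space. The hypotheses hold for almost every $(c_j)$ and almost every constant $\mathbf e$.*

*Proof.* For $i\ge r$, the entry $\zeta_{a,i}$ is a linear combination of $\Phi,\Phi',\dots,\Phi^{(i-r)}$ at $\chi(\mathbf p^a)$. The coefficient of the highest derivative is
$$
(L\chi)^{i-r}\,\mathbf e\cdot\nabla L^{r-1}Y_k\ne0 .
$$
By Hermite interpolation, these derivatives can be prescribed independently at the $M^s$ distinct points. The system is triangular, so the rank is at least $(q-r+1)M^s\ge(2D+1)M^s$.

On our grid, the values of each $Y_j$, $j\in S$, are distinct, and $LY_j\ne0$ for all $j$. Hence the hypotheses with $r=1$ exclude only finitely many hyperplanes of $(c_j)$ and of constant $\mathbf e$. ∎

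These couplings are admissible in both settings. Any space that contains a rich space is rich.

### B. Main theorem

Call a term *incoming* if its support contains $S$ and its target is $k$. Call it *outgoing* if its support contains $S$ and its target is another node. Let $W_{\rm in}$ and $W_{\rm out}$ be the largest values of $|w_\alpha|$ in the two classes, or zero if the class is empty.

**Theorem 1.** *Fix $m$, the units, the observables and the grid, and assume Eq. (3). The following bounds hold for all sufficiently small $\varepsilon$, uniformly in the weights $|w_\alpha|\le\varepsilon$.*

*(a) For arbitrary coupling functions,*
$$
Q_{k|S}\le C\,(W_{\rm in}+\varepsilon W_{\rm out}+\varepsilon^m). \tag{6}
$$
*In type II the term $\varepsilon W_{\rm out}$ is absent. For a pairwise network of type I and $S=\{k,l\}$, it can be replaced by $\varepsilon^2W_{\rm out}$.*

*(b) Write each incoming coupling function as $\mathbf H_\alpha=\mathbf H^0_\alpha+\mathbf h_\alpha$, where $\mathbf H_\alpha^0$ is arbitrary and $\mathbf h_\alpha$ belongs to a rich space. For Lebesgue-almost every choice of the $\mathbf h_\alpha$,*
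$$
Q_{k|S}\ge c\,W_{\rm in}-C\varepsilon^m. \tag{7}
$$

Indirect paths do not appear in these bounds, although their effect on the signal can be of order $\varepsilon^2$.

*Proof.* **Step 1: expansion of the data.** The time derivative along Eq. (1) is the operator $L+\sum_\alpha w_\alpha L_{\mathbf H_\alpha}$. Expand its $i$th power, applied to $Y_k$, into products of these operators. There are three kinds of products.

- Products with no incoming factor sum to the derivative $z'$ computed at $\mathbf x(t_a)$ for the network without incoming terms.
- Products whose only coupling factor is a single incoming one sum to $\sum_{\rm in}w_\alpha\zeta[\mathbf H_\alpha]+O(\eta W_{\rm in})$, by Eq. (3).
- The remaining products contain an incoming factor and a further coupling factor. They are $O(\varepsilon W_{\rm in})$.

Now apply the same expansion to $\mathbf U_j$, $j\ne k$. This function does not depend on $\mathbf x_k$, and $L$ preserves that property. An incoming factor therefore gives zero unless another coupling factor has acted first. Thus $v=v'+O(\varepsilon W_{\rm in})$, where $v'$ is computed without incoming terms.

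In $z'$ and $v'$, replace every function by its Taylor polynomial of degree $n$ at $\mathbf p^a$. At most $q$ derivatives of each function occur, so the error is $O(\eta^{n+1-q})=O(\varepsilon^{m+1})$. We obtain
$$
\begin{aligned}
z&=z^0(\mathsf x,\mathsf w)+\sum_{\rm in}w_\alpha\zeta[\mathbf H_\alpha]+O(\eta W_{\rm in}+\varepsilon^{m+1}),\\
v&=v^0(\mathsf x,\mathsf w)+O(\varepsilon W_{\rm in}+\varepsilon^{m+1}).
\end{aligned} \tag{8}
$$
Here $\mathsf x=(\mathbf x(t_a))_a\in\mathbb R^{DM^s}$, and $\mathsf w$ lists the weights of the terms that are not incoming. The maps $z^0$ and $v^0$ are polynomial. Their coefficients depend neither on $\varepsilon$ nor on the incoming coupling functions.

**Step 2: upper bound.** Consider type I. Deleting the incoming terms changes $z$ by $O(W_{\rm in})$. Deleting the outgoing terms then changes it by $O(\varepsilon W_{\rm out})$, because an operator with target $j\ne k$ gives zero until another coupling factor has introduced $\mathbf x_j$. In a pairwise network with $S=\{k,l\}$, the outgoing terms have target $l$. With the links $l\to k$ deleted, two coupling factors are needed to introduce $\mathbf x_l$, which gives $O(\varepsilon^2W_{\rm out})$.

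No remaining function has a support $A$ containing $S$. Its Taylor polynomial at $\mathbf p^a$ has bounded coefficients, and these depend only on the indices in $A\cap S$. Together with the states $\mathbf x(t_a)$, these polynomials form an admissible $\pi$ for small $\varepsilon$. The Taylor error is $O(\varepsilon^{m+1})$, which proves Eq. (6).

In type II, apply the chain rule to node $k$ alone, with the recorded $v$ held fixed. Delete the incoming terms at a cost $O(W_{\rm in})$, and take Taylor polynomials in $\mathbf x_k$ and the $\mathbf u_j$. Outgoing terms do not enter this calculation.

**Step 3: the cone of effects that can be imitated.** Define
$$
\mathcal K=\overline{\big\{\lambda\,[\Psi(\pi,v^0(\mathsf x,\mathsf w))-z^0(\mathsf x,\mathsf w)]\big\}}\subset\mathbb R^{qM^s},
$$
where $\lambda,\pi,\mathsf x,\mathsf w$ take all real values. This closed set is invariant under multiplication by real numbers. It does not depend on $\varepsilon$ or on the incoming coupling functions.

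We use three standard facts [19]. A polynomial image of a semialgebraic set is semialgebraic and has no larger dimension. Taking the closure preserves semialgebraicity and dimension. A semialgebraic subset of an affine space has measure zero if its dimension is smaller than that of the space. By the first two facts and Eq. (4),
$$
\dim\mathcal K\le2DM^s+BM^{s-1}+E+1 .
$$

We claim that, for almost every choice of the $\mathbf h_\alpha$,
$$
\sum_{\rm in}c_\alpha\zeta[\mathbf H_\alpha]\notin\mathcal K\qquad\text{for all }(c_\alpha)\ne0. \tag{9}
$$
If Eq. (9) fails, we may rescale so that $c_\beta=1$ for some $\beta$. Then
$$
\zeta[\mathbf H_\beta]\in\mathcal K+\operatorname{span}\{\zeta[\mathbf H_\alpha]:\alpha\ne\beta\}.
$$
Fix the functions with $\alpha\neq\beta$. The set on the right is semialgebraic, of dimension at most
$$
2DM^s+BM^{s-1}+2E<(2D+1)M^s,
$$
where we used $M=B+2E+1$. By richness, $\mathbf h_\beta\mapsto\zeta[\mathbf H_\beta]$ is an affine map onto a space of dimension at least $(2D+1)M^s$. Hence the offending $\mathbf h_\beta$ have measure zero. The exceptional set is semialgebraic and therefore measurable. Fubini's theorem and a union over $\beta$ prove the claim.

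Since $\mathcal K$ is a closed cone, Eq. (9) and compactness of the unit sphere give a constant $c>0$ such that, for all weights,
$$
\operatorname{dist}\Big(\sum_{\rm in}w_\alpha\zeta[\mathbf H_\alpha],\,\mathcal K\Big)\ge2c\,W_{\rm in}. \tag{10}
$$

**Step 4: lower bound.** Let $\pi$ minimize Eq. (5). The polynomial $\Psi(\pi,\cdot)$ has Lipschitz constant at most $C\Lambda^C$ on the bounded set containing $v$ and $v^0$. The vector $\Psi(\pi,v^0)-z^0$ lies in $\mathcal K$. Therefore Eqs. (8) and (10) give
$$
\begin{aligned}
2cW_{\rm in}&\le\Big\|z^0+\sum_{\rm in}w_\alpha\zeta[\mathbf H_\alpha]-z\Big\|+\|z-\Psi(\pi,v)\|+\|\Psi(\pi,v)-\Psi(\pi,v^0)\|\\
&\le Q_{k|S}+C(\eta+\varepsilon\Lambda^C)W_{\rm in}+C\Lambda^C\varepsilon^{m+1}.
\end{aligned}
$$
For small $\varepsilon$, the coefficient of $W_{\rm in}$ on the right is less than $c$, and $\varepsilon\Lambda^C\le1$. This proves Eq. (7). ∎

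### C. Recovery of the network

Let each coupling function be perturbed within a space that is rich for all tests in which it is incoming. A sum of the spaces from Lemma 2 will do. By Fubini's theorem, Eq. (7) then holds for all tests simultaneously, for almost every perturbation.

**Corollary.** *Take such a network, with frequencies as in Lemma 1 and a record of length $1/\varepsilon$. Suppose that each present term has $\varepsilon^{m-1}\le|w_\alpha|\le\varepsilon$, and put $\tau=\varepsilon^{m-1/2}$. For small $\varepsilon$ the following statements hold.*

1. *In type II, $Q_{k|S}>\tau$ if and only if a present term with target $k$ involves all of $S$. In particular, the directed graph is recovered without error.*
2. *In type I, $\max_kQ_{k|S}>\tau$ if and only if some present term involves all of $S$. Pairs give the undirected graph without error. Triples decide whether the network has true cross-coupling.*
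3. *For a pairwise network of type I, put $S=\{k,l\}$ and declare a link $l\to k$ when*
$$
Q_{k|S}>\tau+\varepsilon^{3/2}Q_{l|S}. \tag{11}
$$
*No absent link is declared. Every present link whose strength is at least $\varepsilon$ times that of the reverse link is found. This includes all unidirectional links.*

*Proof.* In statements 1 and 2, if there is no such term, Eq. (6) bounds the residuals by $C\varepsilon^m<\tau$. If there is one, Eq. (7) for its target gives $Q\ge c\varepsilon^{m-1}-C\varepsilon^m>\tau$.

For statement 3, let $w_{kl}$ and $w_{lk}$ be the values of $W_{\rm in}$ for the targets $k$ and $l$. If $w_{kl}=0$, Eqs. (6) and (7) give
$$
Q_{k|S}\le C(\varepsilon^2w_{lk}+\varepsilon^m)\le C'(\varepsilon^2Q_{l|S}+\varepsilon^m),
$$
so Eq. (11) fails. If $w_{kl}\ge\max(\varepsilon^{m-1},\varepsilon w_{lk})$, then $Q_{l|S}\le Cw_{kl}/\varepsilon$. The right side of Eq. (11) is then $O(\varepsilon^{1/2}w_{kl})$, while the left side is at least $cw_{kl}/2$. ∎

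## V. Case study: Three coupled van der Pol oscillators

Consider the units used in Ref. [5],
$$
\ddot x_k-\nu(1-x_k^2)\dot x_k+\Omega_k^2x_k=f_k,\qquad y_k=x_k,
$$
connected in a chain with a weak shortcut:
$$
f_1=0,\qquad f_2=\varepsilon(x_1+\dot x_1),\qquad f_3=\varepsilon(x_2+\dot x_2)+w\,(x_1+\dot x_1+\Phi). \tag{12}
$$
We assume that the frequencies of the cycles satisfy Lemma 1.

The force enters the velocity equation, so Lemma 2 applies with $\mathbf e=(0,1)$ and $r=2$. In type I take $\Phi=\Phi(x_1-x_3)$, for which almost every grid meets the hypotheses of the lemma. In type II, with $\mathbf u_j=(x_j,\dot x_j)$, take $\Phi=\Phi(x_1)$.

For almost every polynomial $\Phi$ in the space of Lemma 2, including arbitrarily small ones, Theorem 1 gives
$$
c|w|-C\varepsilon^m\le Q\le C(|w|+\varepsilon^m).
$$
With $m=11$, for example, a shortcut of weight $\varepsilon^{10}$ is detected as $\varepsilon\to0$, although the chain transmits a signal of order $\varepsilon^2$.

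The case $\Phi=0$ is exceptional in type I. Give oscillator 2 one hidden variable $g$, and replace $f_3$ according to
$$
\dot g=-g+\varepsilon\left[x_1+2\dot x_1+\nu(1-x_1^2)\dot x_1-\Omega_1^2x_1\right],\qquad
f_3=\varepsilon(x_2+\dot x_2)+\frac w\varepsilon\,g. \tag{13}
$$
The difference $g-\varepsilon(x_1+\dot x_1)$ decays as $e^{-t}$. After the transient, Eqs. (12) and (13) produce exactly the same signals. For $|w|\le\varepsilon^2$, Eq. (13) is a pure chain $1\to2\to3$ with weights at most $\varepsilon$. Thus, when hidden variables are allowed, no method can certify a linear shortcut of order $\varepsilon^2$.

## VI. Case study: Networks with hidden relays

The construction (13) extends to all networks and explains the restrictions in Theorem 1. It is a nonlinear counterpart of the known ambiguity of linear networks with hidden states [15].

**Theorem 2.** *Let a term with target $k$ have the form $w\,\boldsymbol\Gamma(\mathbf x_{A'},\mathbf b(\mathbf x_{A''}))$, with $k\in A'$ and $\mathbf b\in\mathbb R^R$. Choose a node $j\notin A''\cup\{k\}$ and a number $0<\mu\le\varepsilon$. Add to node $j$ the variables $\mathbf g\in\mathbb R^R$ with*
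$$
\dot{\mathbf g}=-\mathbf g+\mu\Big(\mathbf b+L\mathbf b+\sum_\alpha w_\alpha L_{\mathbf H_\alpha}\mathbf b\Big),
$$
*and replace the term by $w\,\boldsymbol\Gamma(\mathbf x_{A'},\mathbf g/\mu)$. Then every trajectory of the original network lifts to a trajectory of this twin network with identical observables.*

*Proof.* On the set $\mathbf g=\mu\mathbf b$, the equations for $\mathbf x$ coincide with the original ones, and $\dot{\mathbf g}=\mu\dot{\mathbf b}$. Hence this set is invariant, and $\mathbf x(t)$ is unchanged. ∎

The enlarged unit $j$ still has an exponentially stable cycle. Its new coupling terms have weights $\mu$ and $\mu w_\alpha$. We draw three consequences.

**Genericity and a bound on the dimension are needed.** Suppose a link is separable, $\mathbf H=\sum_{\rho=1}^R\mathbf e_\rho(\mathbf x_k)b_\rho(\mathbf x_l)$, and $|w|\le\varepsilon^2$. Take $\mu=\varepsilon$. The twin replaces this link by a link $j\to k$ of weight $|w|/\varepsilon\le\varepsilon$, at the price of $R$ extra variables. Every polynomial coupling is separable. For the generic polynomials of Theorem 1, the twin therefore needs more variables or terms than the assumed bounds allow.

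**The outgoing term in Eq. (6) is needed.** Take any term with support $S$ and weight $w=\varepsilon\mu$. Suppose that no other support contains $S$, and choose $j\notin S$. Apply Theorem 2 with $A'=\{k\}$, $\mathbf b=\mathbf H$ and $\boldsymbol\Gamma(\mathbf x_k,\mathbf b)=\mathbf b$.

The original network has $W_{\rm in}=\varepsilon\mu$. Its twin has $W_{\rm in}=0$ and $W_{\rm out}=\mu$. Any statistic that satisfies Eq. (7) on the original is therefore at least $c\,\varepsilon W_{\rm out}-C\varepsilon^m$ on the twin. So, for bounds $d$ and $E$ that admit both networks, no choice of statistic removes this term.

**Smoothness is needed.** Take any link $l\to k$. Put $\mathbf b=\mathbf x_l$ and $\mu=\varepsilon$, and let $\boldsymbol\Gamma$ equal $\mathbf H$, cut off outside a neighborhood of the cycles. The replacement term has $C^r$ norm at most $C|w|\varepsilon^{-r}$, which is $O(\varepsilon)$ when $|w|\le\varepsilon^{r+1}$. Hence, if the observer can bound only $r$ derivatives of the couplings and must allow $d$ further variables, links of order $\varepsilon^{r+1}$ cannot be certified.

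## VII. Discussion and conclusion

We have shown that the $\varepsilon^2$ discrepancy between effective and structural connectivity is not a general limit on what passive scalar data can reveal. For almost every smooth coupling, the partial residuals identify the interacting groups of units to any prescribed order. They give the full directed structure when the units communicate through the recorded signals. Otherwise they give the directions of pairwise links, unless the reverse link is much stronger.

The residuals also give a criterion for whether a network is pairwise, a question left open in Ref. [5]. No protophase-to-phase transformation is required. A change of observables alters the constants and the exceptional null set, but not the form of the bounds.

The result concerns what can be identified, and we have not tested the method numerically. The constant $c$ and the admissible range of $\varepsilon$ are not explicit. The grid grows combinatorially with $N$ and $m$, the fit is nonconvex, and the derivatives require very accurate data. By contrast, Ref. [10] tolerates errors of order $\varepsilon$. Equation (3) also excludes locking between a node of $S$ and any other node over the record. Finally, Eq. (7) is not guaranteed for a particular prescribed coupling, such as a linear one. Links well above $\varepsilon^2$ remain best treated by phase methods.

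Two problems remain open: to characterize the exceptional couplings explicitly, and to find an economical version of the test for the first order beyond $\varepsilon^2$.

## References

1. T. Schreiber, Phys. Rev. Lett. **85**, 461 (2000).
2. B. Schelter, M. Winterhalder, R. Dahlhaus, J. Kurths, and J. Timmer, Phys. Rev. Lett. **96**, 208103 (2006).
3. M. G. Rosenblum and A. S. Pikovsky, Phys. Rev. E **64**, 045202 (2001).
4. B. Kralemann, L. Cimponeriu, M. Rosenblum, A. Pikovsky, and R. Mrowka, Phys. Rev. E **77**, 066205 (2008).
5. B. Kralemann, A. Pikovsky, and M. Rosenblum, Chaos **21**, 025104 (2011); arXiv:1102.3064.
6. B. Kralemann, A. Pikovsky, and M. Rosenblum, New J. Phys. **16**, 085013 (2014); arXiv:1402.4331.
7. E. Nijholt, J. L. Ocampo-Espindola, D. Eroglu, I. Z. Kiss, and T. Pereira, Nat. Commun. **13**, 4849 (2022).
8. R. Muolo, H. Nakao, and C. Bick, arXiv:2609.20632 (2026).
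9. W. Su *et al.*, "Distinguishing pairwise and higher-order interactions in coupled oscillators from time series," arXiv:2503.13244 (2025).
10. B. Dönmez and B. Rink, arXiv:2605.08993 (2026).
11. A. Matsuki, R. Kobayashi, and H. Kori, arXiv:2606.25892 (2026).
12. J. Casadiego, M. Nitzan, S. Hallerberg, and M. Timme, Nat. Commun. **8**, 2192 (2017).
13. Z. Levnajić and A. Pikovsky, Phys. Rev. Lett. **107**, 034101 (2011).
14. M. T. Angulo *et al.*, "Fundamental limitations of network reconstruction," arXiv:1508.03559 (2015).
15. J. Gonçalves and S. Warnick, IEEE Trans. Autom. Control **53**, 1670 (2008).
16. F. Takens, Lecture Notes in Math. **898**, 366 (1981); T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).
17. E. D. Sontag, J. Nonlinear Sci. **12**, 553 (2002).
18. Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence* (Springer, 1984); F. C. Hoppensteadt and E. M. Izhikevich, *Weakly Connected Neural Networks* (Springer, 1997).
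19. J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998), Chap. 2.
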